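\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mH}{\mathcal{H}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of the optimality of the uniform random strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kusch, Ru\'e, Spiegel and Szab\'o found matching winning criteria for the two players
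of a biased Maker-Breaker game on a uniform hypergraph, extending the theorem of
Bednarska and {\L}uczak on $H$--building games. We give short, self-contained proofs of
both criteria. Maker's follows from the Cauchy--Schwarz inequality, and Breaker's from a
single application of the Erd\H{o}s--Selfridge potential to a power of the number of
threats. Two of the three hypotheses of Maker's criterion turn out to be unnecessary,
and a polynomial factor in the hypothesis of Breaker's criterion becomes
polylogarithmic. We also deduce the threshold biases of Rado games and of
hypergraph-building games.
\end{abstract}

\section{Introduction}

Two players, Maker and Breaker, alternately claim free vertices of a hypergraph $\mH$
until none are left. Maker starts and claims one vertex per turn, while Breaker claims
up to $q$. Maker wins if he owns all vertices of some edge, and Breaker wins otherwise.
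The least positive integer $q$ for which Breaker has a winning strategy is the
\emph{threshold bias} $q(\mH)$. A classical example is the van der Waerden game of
Beck~\cite{Be81}, in which the edges are the $k$--term arithmetic progressions in
$[n]=\{1,\dots,n\}$.

The study of the threshold bias goes back to Chv\'atal and Erd\H{o}s~\cite{CE78}, who
showed that it has order $\sqrt n$ when Maker has to build a triangle in $K_n$.
Bednarska and {\L}uczak~\cite{BL00} determined its order when the triangle is replaced
by any fixed graph, and discovered that Maker loses only a constant factor by playing
at random. Kusch, Ru\'e, Spiegel and Szab\'o~\cite{KRSS19} developed this argument into
two criteria that depend only on the degrees of $\mH$. Other Breaker strategies, with
good constants, have since been found for triangles~\cite{GS22}, longer
cycles~\cite{SS26} and $K_4$~\cite{LNR26}. For the general criteria we know of no proof
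besides the original one. Our aim is to give a much simpler one.

\subsection{General Winning Criteria}

Throughout, $k\ge2$ and $\mH$ is a $k$--uniform hypergraph with $N$ vertices and
$e(\mH)\ge1$ edges. We write $d=e(\mH)/N$, and $\Delta_\ell=\Delta_\ell(\mH)$ for the
largest number of edges containing a given set of $\ell$ vertices. Logarithms are
natural. Set
\[
  f=\min_{2\le\ell\le k}\left(\frac{d}{\Delta_\ell}\right)^{\frac1{\ell-1}}.
\]
The two criteria are Theorems~1.2 and~1.3 of~\cite{KRSS19}.

\begin{theorem}[Kusch--Ru\'e--Spiegel--Szab\'o]\label{thm:KRSS}
Fix $k\ge2$ and let $\mH$ range over a sequence of $k$--uniform hypergraphs.
\begin{itemize}
\item[(a)] If $\Delta_1=O(d)$, $\Delta_2=o(d)$ and $d=o(N^{k-1})$, then
$q(\mH)=\Omega(f)$.
\item[(b)] If $N\to\infty$ and there is an $\epsilon>0$ with
$\Delta_\ell^{1/(k-\ell)}N^\epsilon=O\big(\Delta_1^{1/(k-1)}\big)$ for all
$2\le\ell\le k-1$, then $q(\mH)=O\big(\Delta_1^{1/(k-1)}\big)$.
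\end{itemize}
\end{theorem}

We prove the following stronger statements.

\begin{theorem}\label{thm:maker}
If $\Delta_1\le Kd$, then $\displaystyle q(\mH)\ge\frac{f}{k\,(K+2^{k-1})}$.
\end{theorem}

\begin{theorem}\label{thm:breaker}
With $t=\lceil\log N\rceil$ we have
$\displaystyle q(\mH)\le 8k^{k-1}\max_{1\le\ell\le k-1}
\big(\Delta_\ell\,t^{\ell-1}\big)^{\frac1{k-\ell}}$.
\end{theorem}

Theorem~\ref{thm:maker} gives part~(a) without its last two hypotheses.
Theorem~\ref{thm:breaker} gives part~(b), because the term $\ell=1$ contains no
logarithm and every fixed power of $t$ is $o(N^\epsilon)$.

As in~\cite{BL00,KRSS19}, Maker plays at random and we compare his vertices with a
random set $R$; see~\cite{FKN15} for further uses of this idea. The earlier proofs show
that $R$ still spans an edge after the removal of any small fraction of its vertices.
This takes the inequality of Janson, {\L}uczak and Ruci\'nski, a change of random model
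and a union bound. We only bound the expected number of edges that Breaker destroys in
$R$, and for this the sum of the squared degrees in $R$ is enough. The same quantity
appears in Schacht's boundedness condition~\cite{Sch16}.

Breaker spends part of his bias on blocking immediate threats and the rest on keeping
the number of future threats small. This division also comes from~\cite{BL00,KRSS19}.
There the second task is split between two auxiliary games, one against simple fans and
one against clusters. Clusters are then used to exclude flowers, and the two games are
linked by counting independent sets in an auxiliary graph. We replace all of this by one
potential, which counts ordered $t$--tuples of possible threats through a common vertex,
with arbitrary overlaps and repetitions. Its initial value is a $t$--th moment and can
be bounded one factor at a time. That way of estimating moments is taken from the work
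of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR04} and of Janson and
Ruci\'nski~\cite{JR11} on upper tails.

\subsection{Rado Games}

Let $A$ be an integer matrix with $m$ columns and $\bb$ an integer vector. In the
\emph{$(A,\bb)$--game on $[n]$}, Maker has to claim the entries of a solution
$\bx\in[n]^m$ of $A\bx=\bb$ that is \emph{proper}, meaning that its entries are
distinct. For $Q\subseteq[m]$, let $r_Q$ be the amount by which the rank of $A$ drops
when the columns in $Q$ are deleted. The matrix is \emph{positive} if $A\bx=\mathbf0$
has a solution in positive integers. It is \emph{abundant} if $\rk A>0$ and $r_Q=0$
whenever $|Q|\le2$, which forces $m\ge3$. For abundant $A$ put
\[
  m_1(A)=\max_{Q\subseteq[m],\ |Q|\ge2}\ \frac{|Q|-1}{|Q|-r_Q-1}.
\]
We will see that the denominators are positive.

\begin{theorem}[{\cite[Theorem 1.4]{KRSS19}}]\label{thm:rado}
If $A$ is positive and abundant and $A\bx=\bb$ has an integer solution, then the
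$(A,\bb)$--game on $[n]$ has threshold bias $\Theta\big(n^{1/m_1(A)}\big)$.
\end{theorem}

\subsection{Hypergraph $\mG$--Games}

Let $r\ge2$ and let $\mG$ be an $r$--uniform hypergraph with at least two edges. In the
\emph{$\mG$--game}, the players claim edges of the complete $r$--uniform hypergraph
$K_n^{(r)}$, and Maker has to build a copy of $\mG$. Writing $v(\mF)$ for the number of
vertices of $\mF$, put
\[
  m_r(\mG)=\max_{\mF\subseteq\mG,\ v(\mF)>r}\ \frac{e(\mF)-1}{v(\mF)-r}.
\]
The case $r=2$ of the next result is the theorem of Bednarska and {\L}uczak.

\begin{theorem}[{\cite[Theorem 1.6]{KRSS19}}]\label{thm:hyper}
The $\mG$--game on $K_n^{(r)}$ has threshold bias $\Theta\big(n^{1/m_r(\mG)}\big)$.
\end{theorem}

\medskip
\noindent\textbf{Outline.} Sections~\ref{sec:maker} and~\ref{sec:breaker} contain the
complete proofs of the two criteria. The applications are derived in
Sections~\ref{sec:rado} and~\ref{sec:hyper}, and Section~\ref{sec:remarks} collects some
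further consequences. No proof relies on a result from the cited papers.

\section{Proof of Theorem~\ref{thm:maker} -- Maker's Strategy}\label{sec:maker}

We prove a bound with a free parameter.

\begin{theorem}[Maker Win Criterion]\label{thm:maker2}
For every $0<p\le1$,
\[
  q(\mH)\ \ge\ q_0:=\frac{d}{k\Lambda},\qquad\text{where}\quad
  \Lambda=\sum_{\ell=1}^k\binom{k-1}{\ell-1}\Delta_\ell\,p^{2-\ell}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:maker} from Theorem~\ref{thm:maker2}]
As $q(\mH)\ge1$, we may assume $f\ge1$ and take $p=1/f$. Then $\Delta_1p\le Kd/f$, and
$\Delta_\ell\,p^{2-\ell}\le d/f$ for $\ell\ge2$. Hence $\Lambda\le(K+2^{k-1})\,d/f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maker2}]
Let Breaker follow a fixed winning strategy with bias $q=q(\mH)$. Give the vertices
independent uniform labels in $[0,1]$, and let Maker always claim the free vertex with
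the smallest label. Let $M$ and $B$ be the final sets of Maker and Breaker, and let $R$
be the set of vertices with label at most $p$.

We first show that Breaker gets little of $R$. Suppose Maker has just claimed a vertex
with label $s$, and condition on the moves so far and on the labels of Maker's vertices.
This determines Breaker's reply. The only information it gives on the labels of the free
vertices is that they exceed $s$, so these labels are independent and uniform in
$(s,1]$. Each of the at most $q$ vertices in the reply therefore lies in $R$ with
probability $(p-s)/(1-s)\le p$ if $s\le p$, and with probability $0$ otherwise. Summing
over the rounds gives
\begin{equation}\label{eq:few}
  \EE|B\cap R|\ \le\ qp\,\EE|M\cap R|\ \le\ qp^2N.
\end{equation}

Let $X$ be the number of edges inside $R$, so that $\EE X=e(\mH)p^k$, and let $Y_v$ be
the number of those edges that contain $v$. Given an edge $e$ and a vertex $v\in e$, at
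most $\binom{k-1}{\ell-1}\Delta_\ell$ edges $e'\ni v$ have $|e\cap e'|=\ell$. Thus
\begin{equation}\label{eq:squares}
  \EE\sum_vY_v^2\ =\ \sum_{e}\sum_{v\in e}\sum_{e'\ni v}p^{2k-|e\cap e'|}
  \ \le\ k\,e(\mH)\,p^{2k-2}\Lambda\ =\ \frac{(\EE X)^2}{q_0p^2N}.
\end{equation}
Since Breaker wins, every edge inside $R$ meets $B\cap R$. By the Cauchy--Schwarz
inequality, \eqref{eq:few} and~\eqref{eq:squares},
\begin{equation}\label{eq:cs}
  \EE X\ \le\ \EE\sum_{v\in B\cap R}Y_v
  \ \le\ \Big(\EE|B\cap R|\cdot\EE\sum_vY_v^2\Big)^{1/2}
  \ \le\ \sqrt{q/q_0}\ \EE X.
\end{equation}
As $\EE X>0$, it follows that $q\ge q_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:breaker} -- Breaker's Strategy}\label{sec:breaker}

Here too we prove a bound with free parameters.

\begin{theorem}[Breaker Win Criterion]\label{thm:breaker2}
For all positive integers $g$ and $t$,
\[
  q(\mH)\ \le\ g+N^{1/t}\,\Gamma,\qquad\text{where}\quad
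  \Gamma=\sum_{\ell=1}^{k-1}(k-\ell)\,(kt)^{\ell-1}\Delta_\ell\,g^{\ell+1-k}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:breaker} from Theorem~\ref{thm:breaker2}]
Let $\mu\ge1$ be the maximum in Theorem~\ref{thm:breaker}, and take
$g=\lceil\mu\rceil$ and $t=\lceil\log N\rceil$. Then $N^{1/t}<3$. Since
$\Delta_\ell\,t^{\ell-1}\le g^{k-\ell}$, the $\ell$--th term of $\Gamma$ is at most
$(k-\ell)k^{\ell-1}g\le k^{k-2}g$. Hence $q(\mH)\le(1+3k^{k-1})\,g\le8k^{k-1}\mu$.
\end{proof}

\subsection{Preliminaries for the proof of Theorem~\ref{thm:breaker2}}

The following is Beck's biased version~\cite{Be82} of the Erd\H{o}s--Selfridge
theorem~\cite{ES73}. We include the standard proof because our families have repeated
members, which are always counted with multiplicity.

\begin{lemma}\label{lem:ES}
Let $\mF$ be a finite family of vertex sets, let $g$ be a positive integer, and put
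$p=1/(g+1)$. Suppose that Maker opens with the vertex $x$. Using $g$ moves per turn,
Breaker can ensure that Maker's set never contains more than
$\sum_{F\in\mF}p^{|F\setminus\{x\}|}$ members of $\mF$. This remains true if Breaker
makes arbitrary further moves.
\end{lemma}

\begin{proof}
Let $M$ be Maker's current set. Give $F\in\mF$ weight $0$ if it contains a vertex of
Breaker, and weight $p^{|F\setminus M|}$ otherwise. Let $\Phi$ be the total weight and
$w(y)$ the total weight of the members containing $y$. When Breaker claims $y$, the
potential $\Phi$ drops by $w(y)$ and no weight increases. In each of his $g$ moves he
claims a free vertex for which $w$ is currently largest. If Maker then claims $z$, the
potential rises by $(1/p-1)\,w(z)=g\,w(z)$, while each of those $g$ moves lowered it by
at least $w(z)$. So $\Phi$ never exceeds its value after the opening move. That value is
the stated sum, and every member inside $M$ has weight $1$.
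\end{proof}

\subsection{Proof of Theorem~\ref{thm:breaker2}}

For a vertex $v$, let $\mL_v$ be the family that has one member $e\setminus\{v,h\}$ for
each edge $e\ni v$ and each $h\in e\setminus\{v\}$. Let $X_v$ be the number of members
of $\mL_v$ inside Maker's current set. By claiming $v$, Maker creates at most $X_v$
threats to complete an edge, so Breaker will aim to keep every $X_v$ small.

Put $p=1/(g+1)$. The members of $\mL_v$ have size $k-2$, and any set of size $\ell-1$
lies in at most $(k-\ell)\Delta_\ell$ of them. If $U$ is a set of at most $kt$ vertices,
then grouping the members $S$ according to $S\cap U$ gives
\begin{equation}\label{eq:step}
  \sum_{S\in\mL_v}p^{|S\setminus U|}
  \ \le\ \sum_{\ell=1}^{k-1}\binom{|U|}{\ell-1}(k-\ell)\,\Delta_\ell\,p^{k-1-\ell}
  \ \le\ \Gamma.
\end{equation}

Let $\mF$ have one member $S_1\cup\dots\cup S_t$ for each vertex $v$ and each tuple
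$(S_1,\dots,S_t)\in\mL_v^{\,t}$. Maker's set contains exactly $\sum_vX_v^t$ members of
$\mF$. Let $x$ be his opening move and write
$U_i=\{x\}\cup S_1\cup\dots\cup S_{i-1}$, so that $|U_i|\le kt$. Then
\[
  \sum_{F\in\mF}p^{|F\setminus\{x\}|}
  \ =\ \sum_v\ \sum_{S_1\in\mL_v}p^{|S_1\setminus U_1|}\ \cdots
  \sum_{S_t\in\mL_v}p^{|S_t\setminus U_t|}\ \le\ N\,\Gamma^t,
\]
where we applied~\eqref{eq:step} $t$ times, starting with the innermost sum. By
Lemma~\ref{lem:ES}, Breaker can use $g$ moves per turn to ensure that
$X_v\le N^{1/t}\Gamma$ for all $v$ and at all times.

In addition, whenever Maker claims a vertex $v$, Breaker claims every free vertex $h$
for which some edge $e\supseteq\{v,h\}$ has $e\setminus\{h\}$ inside Maker's set. This
takes at most $X_v\le N^{1/t}\Gamma$ further moves. Now Maker cannot complete an edge:
when he claims its second to last vertex, Breaker takes the last one if he does not own
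it already. So Breaker wins with bias $g+\lfloor N^{1/t}\Gamma\rfloor$. \qed

\section{Proof of Theorem~\ref{thm:rado} -- Rado Games}\label{sec:rado}

\subsection{Preliminaries for both applications}

We follow~\cite{KRSS19} in letting Breaker block a smallest densest part of Maker's
target. The next lemma carries out this step for both kinds of games.

\begin{lemma}\label{lem:exponent}
Let $\rho$ be a real function on the non-empty subsets of $[k]$ that takes the same
value $\sigma>0$ on all singletons, and suppose that
\[
  \alpha:=\min_{|Q|\ge2}\frac{\rho(Q)-\sigma}{|Q|-1}>0.
\]
For each $Q\subseteq[k]$ with $|Q|\ge2$, let $\mH_n^Q$ be a $|Q|$--uniform hypergraph on
a common vertex set of size $\Theta(n^\sigma)$, and write $\mH_n=\mH_n^{[k]}$. Assume
that, for all such $Q$ and all $1\le\ell\le|Q|$,
\begin{itemize}
\item[(i)] $e(\mH_n)=\Omega\big(n^{\rho([k])}\big)$,
\item[(ii)] $\Delta_\ell(\mH_n^Q)
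  =O\big(\max_{P\subseteq Q,\,|P|=\ell}n^{\rho(Q)-\rho(P)}\big)$,
\item[(iii)] every edge of $\mH_n$ contains an edge of $\mH_n^Q$.
\end{itemize}
Then $q(\mH_n)=\Theta(n^\alpha)$.
\end{lemma}

\begin{proof}
Every non-empty $P$ satisfies $\rho(P)\ge\sigma+\alpha(|P|-1)$. By (i) and (ii), the
hypergraph $\mH_n$ thus has $\Delta_\ell=O\big(d\,n^{-\alpha(\ell-1)}\big)$ for
$1\le\ell\le k$. Hence $\Delta_1=O(d)$ and $f=\Omega(n^\alpha)$, and
Theorem~\ref{thm:maker} gives the lower bound.

For the upper bound, take a smallest $Q$ attaining the minimum $\alpha$, and let
$j=|Q|$. For non-empty $P\subseteq Q$ we have $\rho(Q)-\rho(P)\le\alpha(j-|P|)$, with
strict inequality if $2\le|P|<j$. By (ii), there is an $\epsilon>0$ such that
\[
  \Delta_1(\mH_n^Q)=O\big(n^{\alpha(j-1)}\big)\qquad\text{and}\qquad
  \Delta_\ell(\mH_n^Q)=O\big(n^{\alpha(j-\ell)-\epsilon}\big)\quad
  \text{for }2\le\ell<j.
\]
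Theorem~\ref{thm:breaker} gives $q(\mH_n^Q)=O(n^\alpha)$, and
$q(\mH_n)\le q(\mH_n^Q)$ by (iii).
\end{proof}

\subsection{Proof of the Rado Games statement}

Let $L\subseteq\RR^m$ be the kernel of $A$, and let $\rho(Q)$ be the dimension of its
projection to the coordinates in $Q$. The vectors of $L$ that vanish on $Q$ form a space
of dimension $(m-|Q|)-(\rk A-r_Q)$, and $\dim L=m-\rk A$. Therefore $\rho(Q)=|Q|-r_Q$.
As $A$ is abundant, $\rho$ equals $1$ on singletons and $2$ on pairs, so it is at least
$2$ whenever $|Q|\ge2$. Thus $m_1(A)$ is well defined, and in Lemma~\ref{lem:exponent}
with $k=m$ and $\sigma=1$ we have $\alpha=1/m_1(A)$.

Let the edges of $\mH_n^Q$ be the sets $\{x_i:i\in Q\}$, where $\bx\in[n]^m$ is a proper
solution. Then $\mH_n$ is the hypergraph of the game and (iii) holds. To verify the
other two conditions, note that an affine space of dimension $s$ contains at most $n^s$
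points with all coordinates in $[n]$, since some $s$ coordinates determine the rest.

For (ii), a given $\ell$--set can be assigned to positions $P\subseteq Q$ in $O(1)$
ways. Once $(x_i)_{i\in P}$ is fixed, $(x_i)_{i\in Q}$ lies in an affine space of
dimension $\rho(Q)-\rho(P)$, which gives the required bound.

For (i) we use the construction from~\cite{JR11,KRSS19}. Let $s=\dim L=\rho([m])$. Take
an integer solution $\bz$, a vector $\by\in L$ of positive integers, and an integer
basis $\bu_1,\dots,\bu_s$ of $L$. Fix $\delta>0$ such that all entries of $\delta\by$
are at most $1/2$. If $\delta'>0$ is a small enough constant and $n$ is large, the
vectors
\[
  \bz+\lfloor\delta n\rfloor\,\by+c_1\bu_1+\dots+c_s\bu_s,
  \qquad c_i\in\ZZ,\quad 0\le c_i\le\delta'n,
\]
are $\Omega(n^s)$ distinct solutions in $[n]^m$. For $i\ne j$ we have $\rho(\{i,j\})=2$,
so the solutions with $x_i=x_j$ lie in an affine space of dimension $s-1$. Hence only
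$O(n^{s-1})$ solutions are not proper. Each edge arises from at most $m!$ solutions, so
(i) holds, and Lemma~\ref{lem:exponent} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:hyper} -- Small Hypergraph Games}\label{sec:hyper}

Isolated vertices affect neither $m_r(\mG)$ nor, for large $n$, the game, so we discard
them. Number the edges of $\mG$ by $1,\dots,k$. Let $\mG_Q$ consist of the edges indexed
by $Q$ and the vertices they cover, and put $\rho(Q)=v(\mG_Q)$. Then $\sigma=r$ and
$\alpha=1/m_r(\mG)$. Let $\mH_n^Q$ have the edges of $K_n^{(r)}$ as its vertices and the
copies of $\mG_Q$ as its edges. Conditions (i) and (iii) of Lemma~\ref{lem:exponent} are
immediate. For (ii), there are $O(1)$ ways to identify $\ell$ given edges of $K_n^{(r)}$
with some $\mG_P$, where $P\subseteq Q$ and $|P|=\ell$. The remaining vertices of
$\mG_Q$ can then be placed in at most $n^{\rho(Q)-\rho(P)}$ ways. The lemma now gives
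the theorem. \qed

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Combining the Criteria for Maker and Breaker}

Theorems~\ref{thm:maker} and~\ref{thm:breaker} show that
$q(\mH)=\Theta\big(d^{1/(k-1)}\big)$ as soon as
\[
  \Delta_1=O(d)\qquad\text{and}\qquad
  \Delta_\ell\,(\log N)^{\ell-1}=O\big(d^{\frac{k-\ell}{k-1}}\big)
  \quad\text{for }2\le\ell\le k-1.
\]

The finite forms of the criteria in~\cite{KRSS19} also follow. Theorem~2.1 there is
contained in our Theorem~\ref{thm:maker}. The hypothesis of Theorem~3.1 there, for a
bias $q$ and an integer $t>(2k)^k$, implies that $g=\lfloor q/2\rfloor$ satisfies
$g^{k-1}\ge2kN^{1/t}\Delta_1$ and $g^{k-\ell}\ge2(kt)^kN^{1/t}\Delta_\ell$ for
$2\le\ell\le k-1$. Then $N^{1/t}\Gamma\le g$, and Theorem~\ref{thm:breaker2} gives
$q(\mH)\le q$.

\subsection{Obtaining constants}

For the $K_4$--game, L\"uderssen, Nie{\ss}en and Rathke~\cite{LNR26} bounded the
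threshold bias between $6\cdot10^{-6}\,n^{2/5}$ and about $2.96\,n^{2/5}$. In this game
\[
  k=6,\qquad d\sim n^2/12,\qquad \Delta_1\sim n^2/2,\qquad
  \Delta_2=\Delta_3=n-3,\qquad \Delta_4=\Delta_5=\Delta_6=1.
\]
Taking $p=(8/n^2)^{1/5}$ in Theorem~\ref{thm:maker2} gives $\Lambda\sim5p^{-4}$. Taking
$g=\lceil(10n^2)^{1/5}\rceil$ and $t=\lceil\log^2n\rceil$ in Theorem~\ref{thm:breaker2}
gives $N^{1/t}\Gamma\sim g/4$. Since $8^{4/5}/360>0.014$ and
$\frac54\cdot10^{1/5}<1.99$, for large $n$ the threshold bias lies between
$0.014\,n^{2/5}$ and $1.99\,n^{2/5}$.

\subsection{The success probability of the random strategy}

Given the previous moves, the free vertex with the smallest label is uniformly
distributed among the free vertices. The strategy of Section~\ref{sec:maker} is
therefore exactly the uniform random strategy, and the same proof bounds its chance of
winning. Let $0<\eta<1$, and let Breaker use any strategy with bias $q\le\eta^2q_0$. The
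last two inequalities of~\eqref{eq:cs} still hold, and the expected number of edges
inside $R$ that avoid $B$ is thus at least $(1-\eta)\,\EE X$. Disjoint edges lie in $R$
independently, so $\EE X^2\le(\EE X)^2+\EE\sum_vY_v^2$. By Cauchy--Schwarz
and~\eqref{eq:squares}, Maker wins with probability at least
\[
  \frac{(1-\eta)^2(\EE X)^2}{\EE X^2}\ \ge\ \frac{(1-\eta)^2}{1+1/(q_0p^2N)}.
\]
Under the hypotheses of Theorem~\ref{thm:KRSS}(a) we have $f\to\infty$ and
$f\le d^{1/(k-1)}=o(N)$. For $p=1/f$ this gives $q_0p^2N=\Omega(N/f)\to\infty$, so the
probability is at least $(1-\eta)^2-o(1)$.

\end{document}
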